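\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\So{\mathcal{S}_0}
\def\o{\omega}
\def\d{\delta}
\def\e{\varepsilon}
\def\t{\theta}
\def\f{\varphi}
\def\la{\lambda}
\def\supp{\operatorname{supp}}

\begin{document}

\title[A criterion for embeddings]{A criterion for embeddings of the Sobolev space $W_1^1$ and estimates of Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider inequalities $\|f\|_X\le c\|\nabla f\|_1$ in $\R^n$, where the norm on the left has the same translation and dilation invariance as the norm on the right and is induced by a linear map into a uniformly convex Banach lattice. We prove that such an inequality holds if and only if it holds for characteristic functions of cubes. As applications, for $1<q<\infty$ we describe the homogeneous Fourier multipliers from $W_1^1$ to $L^q$ and all homogeneous weights in $L^q$-estimates of Fourier transforms of functions in $W_1^1$.
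\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the inequality
\begin{equation}\label{main}
\|f\|_X\le c\|\nabla f\|_1
\end{equation}
for functions in the Sobolev space $W_1^1(\R^n)$. We always assume that $n\ge2$, and we write $q'=q/(q-1)$. The basic example is the Gagliardo--Nirenberg inequality, in which $X=L^{n'}$. We recall two finer results. Let $P_k$ be the Littlewood--Paley projection to the frequencies $|\xi|\asymp2^k$ (see Section 2). Kolyada's embedding theorem (\cite{K88}; see \cite[Theorem 1.2]{K18}) can be written as follows.

\begin{teo}\label{Kol}
Let $1<q<n'$. Then for any $f\in W_1^1(\R^n)$
$$
\sum_{k\in\Z}2^{k(1-n/q')}\|P_kf\|_{L^{q,1}}\le c\|\nabla f\|_1.
$$
\end{teo}

The next theorem is due to Bourgain \cite{Bour} and to Pe\l czy\'nski and Wojciechowski \cite{PW}.

\begin{teo}\label{BPW}
For any $f\in W_1^1(\R^n)$
$$
\int_{\R^n}|\widehat f(\xi)||\xi|^{1-n}\,d\xi\le c\|\nabla f\|_1.
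$$
\end{teo}

Estimates of this kind are much easier if the derivatives of $f$ belong to the Hardy space $H^1$, and $H^1$ cannot always be replaced by $L^1$ (see \cite{BP}). In \cite{K18} Kolyada showed that for $n\ge3$ the replacement is possible for certain mixed norms and for spherical means of Fourier transforms. This suggests a general question: {\it for which norms does \eqref{main} hold?}

By the coarea formula, it is enough to verify \eqref{main} for characteristic functions of all sets of finite perimeter. If $X$ is rearrangement invariant, the isoperimetric inequality reduces these sets to balls (see \cite{Maz}). This reduction is not available for mixed norms or for norms defined by means of the Fourier transform. The theory developed by Bourgain and Brezis \cite{BB}, Van Schaftingen \cite{VS}, and Stolyarov \cite{Sto,Sto26} goes in a different direction: it replaces $\nabla$ by a general operator, while $X$ is a space of Lebesgue, Lorentz, or Besov type. Here we keep the gradient and let $X$ vary.

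Let $\D=C_c^\infty(\R^n\setminus\{0\})$, and let $\So$ be the space of all $f$ with $\widehat f\in\D$, with the topology taken from $\D$. A seminorm $\|\cdot\|_X$ on $\So$ will be called {\it admissible} if it is continuous and translation invariant. It will be called {\it critical} if, in addition,
$$
\|\la^{n-1}f(\la\,\cdot)\|_X=\|f\|_X\quad(\la>0),
$$
that is, if it scales as $\|\nabla f\|_1$ does. We say that an admissible seminorm is {\it $\t$-Hilbertian} $(0<\t<1)$ if
\begin{equation}\label{hilb}
\|f\|_X\asymp\|Tf\|_E
\end{equation}
for some linear map $T$ into a complex interpolation space $E=[E_0,H]_\t$, where $E_0$ is a Banach space and $H$ is a Hilbert space. By Pisier's theorem \cite{Pi79}, every uniformly convex Banach lattice is isomorphic to such a space $E$ for some $\t$. Thus $E$ may be any Lebesgue, Lorentz, mixed norm, Besov, or Triebel--Lizorkin space whose integrability exponents lie strictly between $1$ and $\infty$.

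Set $P_{a,b}=\sum_{a<k\le b}P_k$. For a bounded measurable set $G$ we define
$$
\|\chi_G\|_X=\sup\{\|P_{a,b}\chi_G\|_X: a,b\in\Z,\ a<b\}.
$$
Our main result is the following.

\begin{teo}\label{Cubes}
Let $\|\cdot\|_X$ be a critical $\t$-Hilbertian seminorm. Then \eqref{main} holds for all $f\in\So$ if and only if
\begin{equation}\label{cubes}
A=\sup_Q\|\chi_Q\|_X<\infty,
\end{equation}
where the supremum is taken over the unit cubes of all orientations. The best constant in \eqref{main} is equivalent to $A$.
\end{teo}

Thus, in this class of norms, a jump across a flat piece of a hyperplane is the only obstruction to \eqref{main}. We show in Section 6 that the test on cubes becomes insufficient if either \eqref{hilb} or the dilation invariance is omitted. For rotation invariant norms the answer is simpler, and dilation invariance is not needed.

\begin{teo}\label{Balls}
Let $\|\cdot\|_X$ be a $\t$-Hilbertian seminorm which is invariant under rotations. Then \eqref{main} holds for all $f\in\So$ if and only if there is a constant $A$ such that $\|\chi_B\|_X\le Ar^{n-1}$ for all $r>0$ and all balls $B$ of radius $r$. In this case
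$$
\sum_{k\in\Z}\|P_kf\|_X\le cA\|\nabla f\|_1.
$$
\end{teo}

Bonami and Poornima \cite{BP} proved that the only Fourier multipliers of $W_1^1$ which are homogeneous of degree zero are the constants. Theorem \ref{Cubes} describes the homogeneous multipliers from $W_1^1$ to $L^q$, with no regularity assumption on the symbol.

\begin{cor}\label{Mult}
Let $1<q<\infty$, and let $m\in L^1_{\rm loc}(\R^n)$ be homogeneous of degree $1-n/q'$. The inequality $\|m(D)f\|_q\le c\|\nabla f\|_1$ holds for all Schwartz functions $f$ if and only if $\sup_Q\|m(D)\chi_Q\|_q<\infty$, where $Q$ runs over all unit cubes.
\end{cor}

Finally, we consider Theorem \ref{BPW} with an arbitrary homogeneous weight, which may be singular. For a finite Borel measure $\nu\ge0$ on the unit sphere $S^{n-1}$, set
$$
U^\nu(\o)=\int_{S^{n-1}}\log\frac2{|\o-\eta|}\,d\nu(\eta),\quad\o\in S^{n-1}.
$$

\begin{teo}\label{Fourier}
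Let $1<q<\infty$. The inequality
\begin{equation}\label{fourier}
\left(\int_{S^{n-1}}\int_0^\infty|\widehat f(r\eta)|^qr^{q-1}\,dr\,d\nu(\eta)\right)^{1/q}\le c\|\nabla f\|_1
\end{equation}
holds for all $f\in W_1^1(\R^n)$ if and only if $U^\nu$ is bounded.
\end{teo}

The condition depends neither on $q$ nor on $n$, and it admits measures of dimension zero. For $q=1$ we prove \eqref{fourier} under a Dini condition on $\nu$, which contains Theorem \ref{BPW}, and we show that the boundedness of $U^\nu$ is no longer sufficient. We note that the mixed norms $L^{q,1}[L^1]$ used in \cite{K18} are not uniformly convex, and Theorem \ref{Cubes} does not apply to them.

The proof of Theorem \ref{Cubes} has three steps. First, at each scale we separate the part of $\nabla f$ which is concentrated in thin slabs; the Fourier transform of the remainder is small in the mean on every ray. Next, we show that a flat jump of finite norm is almost invariant under dilations at high frequencies. Finally, this invariance gives the cancellation between different slabs which is needed to sum over all scales.

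Two known ideas are used. The passage from $L^2$-estimates to $\t$-Hilbertian norms combines transference \cite{CW} with the interpolation argument in \cite{Pi10}. The reduction to measures satisfying a ball growth condition is a variant of the boxing inequality \cite{Gus} and of the decompositions in \cite{PW,HS,SS}. For quadratic inequalities there is also Maz'ya's method \cite{Maz07}, based on an explicit computation of the kernel.

The plan of the paper is the following. Section 2 contains notation and auxiliary results. In Section 3 we study flat jumps, and in Section 4 we prove Theorem \ref{Cubes} and Corollary \ref{Mult}. Theorem \ref{Balls} is proved in Section 5. Estimates of Fourier transforms and counterexamples are given in Section 6.

\section{Notation and auxiliary results}

Constants $c$ may depend on $n$, $\t$, and the constants in \eqref{hilb}. We set $e_h(\xi)=e^{-2\pi ih\cdot\xi}$ and $\widehat\mu=\int e_h\,d\mu(h)$. The angle between the lines spanned by $\o$ and $\o'$ is denoted by $\angle(\o,\o')\in[0,\pi/2]$.

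Fix a radial $\f\in C_c^\infty(\R^n)$ such that $0\le\f\le1$, $\f(\xi)=1$ for $|\xi|\le1$, and $\f(\xi)=0$ for $|\xi|\ge2$. For real $a\le b$ set
$$
\psi_{a,b}(\xi)=\f(2^{-b}\xi)-\f(2^{-a}\xi),\qquad\psi_k=\psi_{k-1,k}.
$$
The function $\psi_{a,b}$ is supported in $2^a\le|\xi|\le2^{b+1}$ and equals $1$ for $2^{a+1}\le|\xi|\le2^b$. The operator $P_k$ has the symbol $\psi_k$. We also fix a nonnegative $\rho\in C_c^\infty(1,2)$ with $\int\rho=1$.

Let $\M$ be the algebra of Fourier transforms of complex measures having finite moments of all orders. We denote by $\|\widehat\mu\|_\M$ the total variation of $\mu$. This norm is invariant under invertible linear changes of variables.

It is convenient to work on the Fourier side. A seminorm $N$ on $\D$ is called admissible, or $\t$-Hilbertian, if $f\mapsto N(\widehat f)$ has this property. For an admissible $N$ we have $N(e_hu)=N(u)$, and integration in $h$ gives
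\begin{equation}\label{module}
N(mu)\le\|m\|_\M N(u)\quad(m\in\M,\ u\in\D).
\end{equation}
We call $N$ {\it scale invariant} if $N(u(\la\,\cdot))=N(u)$ for all $\la>0$. In this case we write $N^0=N(\psi_{-3,1})$. By \eqref{module},
\begin{equation}\label{annulus}
N(u)\le N^0\|u\|_\M\quad\text{if}\quad\supp u\subset\{R\le|\xi|\le8R\}.
\end{equation}

Condition \eqref{hilb} will be used only through the next lemma.

\begin{lem}\label{Trans}
Let $N$ be $\t$-Hilbertian, and let $(Y,dy)$ and $(Z,dz)$ be measure spaces of total mass at most $1$. Let $m_{z,y}=\widehat{\nu_{z,y}}$, where $\nu_{z,y}$ is a measurable family of measures of total variation at most $1$ whose moments of each order are uniformly bounded. Assume that for every $\xi$ the operator from $L^2(Y)$ to $L^2(Z)$ with the kernel $m_{z,y}(\xi)$ has norm at most $\e$. Then for any measurable map $y\mapsto u_y\in\D$ with finitely many values
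$$
\int_ZN\left(\int_Ym_{z,y}u_y\,dy\right)dz\le c\,\e^\t\max_yN(u_y).
$$
\end{lem}

\begin{proof}
For a function $U$ on $\R^n\times Y$ with values in a Banach space $F$, set
$$
\mathcal TU(h,z)=\int_Y\int_{\R^n}U(h+h',y)\,d\nu_{z,y}(h')\,dy.
$$
By Minkowski's inequality, $\mathcal T$ has norm at most $1$ from $L^2(\R^n\times Y;F)$ to $L^2(\R^n\times Z;F)$. If $F=H$, then its norm is at most $\e$ by Plancherel's theorem. Hence for $F=E=[E_0,H]_\t$ the norm is at most $\e^\t$ (see \cite[Theorems 4.1.2 and 5.1.2]{BL}).

Let $N(u)\asymp\|Tu\|_E$ and $w_z=\int_Ym_{z,y}u_y\,dy$. Take $U(h,y)=T(e_hu_y)$ for $|h|\le2R$ and $U(h,y)=0$ otherwise. The first moments of $\nu_{z,y}$ are bounded, so
$$
\mathcal TU(h,z)=T(e_hw_z)+O(1/R)
$$
uniformly in $|h|\le R$ and $z\in Z$. It follows that
$$
\left(\int_ZN(w_z)^2dz\right)^{1/2}\le c\,\e^\t\max_yN(u_y)+O(1/R).
$$
It remains to let $R\to\infty$.
\end{proof}

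We record two special cases in which $Y$ is one point. First, let $\|m_j\|_\M\le c$ $(1\le j\le J)$ and $\sum_j|m_j(\xi)|^2\le c$. Taking $Z=\{1,\dots,J\}$ with the uniform measure, we obtain
\begin{equation}\label{column}
\min_jN(m_ju)\le cJ^{-\t/2}N(u).
\end{equation}
Second, let $N$ be also scale invariant, and let $\supp u\subset\supp\psi_k$ and $\|u\|_\M\le c$. Then $N(u)=N(u(\la\,\cdot)\psi_{k-3,k+1})$ for $1\le\la\le2$. Taking $Z=[1,2]$ with the measure $\rho(\la)d\la$, we obtain
\begin{equation}\label{ray}
N(u)\le cN^0\sup_\xi\left(\int|u(\la\xi)|^2\rho(\la)\,d\la\right)^{\t/2}.
\end{equation}

\begin{lem}\label{Atoms}
Every $f\in W_1^1(\R^n)$ is a limit in $L^1$ of finite sums $\sum_ic_i\chi_{G_i}$ with the following properties. Each $G_i$ is a finite union of cubes and is contained in a dyadic cube of side $l_i$,
\begin{equation}\label{upper}
\mathcal H^{n-1}(\partial G_i\cap B(x,r))\le cr^{n-1}\quad(x\in\R^n,\ r>0),
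\end{equation}
and $\sum_i|c_i|l_i^{n-1}\le c\|\nabla f\|_1$.
\end{lem}

\begin{proof}
We may assume that $f$ is real and compactly supported. Averaging $f$ over dyadic cubes of a small side $h$, we get a step function which is close to $f$ in $L^1$ and has variation at most $c\|\nabla f\|_1$. By the coarea formula, it is therefore enough to partition a finite union $G$ of such cubes into sets $G_i$ satisfying \eqref{upper} and $\sum l_i^{n-1}\le c\mathcal H^{n-1}(\partial G)$.

Call a dyadic cube $Q$ of side $l$ {\it overloaded} if
$$
\mathcal H^{n-1}(\partial G\cap\operatorname{int}Q)\ge4nl^{n-1}.
$$
In this case $l>h$. If no proper dyadic subcube of $Q$ is overloaded, then $G\cap Q$ satisfies \eqref{upper}. If there are overloaded cubes, choose a minimal one, take $G\cap Q$ as one of the sets $G_i$, and replace $G$ by $G\setminus Q$. The perimeter of $G$ then decreases by at least $2nl^{n-1}$. After finitely many steps there are no overloaded cubes, and the sum of $l^{n-1}$ over the chosen cubes has the required bound.

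The remaining set $G$ is covered by the maximal dyadic cubes $Q$ for which $|G\cap Q|>2^{-n-1}|Q|$. These cubes are disjoint and satisfy $|G\cap Q|\le|Q|/2$. By the relative isoperimetric inequality, $l^{n-1}\le c\mathcal H^{n-1}(\partial G\cap\operatorname{int}Q)$ for each of them. The sets $G\cap Q$ complete the partition.
\end{proof}

A complex measure $\mu$ will be called {\it regular} if its support has diameter at most $1$ and $|\mu|(B(x,r))\le r^{n-1}$ for all closed balls. In particular, $|\mu|(\R^n)\le1$. The concentration of $\mu$ near hyperplanes is measured by the continuous function
$$
M(x,\xi)=\int\frac{d|\mu|(y)}{(1+|(x-y)\cdot\xi|)^2}.
$$
Clearly,
\begin{equation}\label{doubling}
M(x,\la\xi)\le M(x,\xi)\le\la^2M(x,\la\xi)\quad(\la\ge1).
\end{equation}
For most points there is essentially at most one direction of concentration.

\begin{lem}\label{Slabs}
Let $\mu$ be regular, $0<\d\le1$, and $R\ge1$. There is a Borel set $B$ with $|\mu|(B)\le c\d$ and with the following property. If $x\in\supp\mu\setminus B$ and if unit vectors $\o,\o'$ satisfy $M(x,R\o)>\d$ and $M(x,R\o')>\d$, then
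$$
\angle(\o,\o')\le c\d^{-6}R^{-1}.
$$
\end{lem}

\begin{proof}
Let $S,S'$ be slabs of half-width $w$ whose normals make an angle $\alpha>0$. Their intersection lies within distance $cw/\alpha$ of a plane of dimension $n-2$. Covering its part in $\supp\mu$ by balls of radius $w/\alpha$, we get
\begin{equation}\label{cross}
|\mu|(S\cap S')\le cw/\alpha.
\end{equation}

Take $w=2/(\d R)$, and call a slab of half-width $w$ {\it heavy} if its $|\mu|$-measure exceeds $\d/2$. If $M(x,R\o)>\d$, then the slab $\{y:|(y-x)\cdot\o|\le w\}$ is heavy. Let $S_1,\dots,S_J$ be heavy slabs whose pairwise intersections have measure at most $\d^2/8$, and let $m=\sum|\mu|(S_i)>J\d/2$. By Cauchy's inequality,
$$
m^2\le\int\Big(\sum_i\chi_{S_i}\Big)^2d|\mu|\le m+J^2\d^2/8\le m+m^2/2.
$$
Thus $m\le2$ and $J\le4/\d$. Take a maximal family of this kind.

Every heavy slab $S$ meets some $S_i$ in a set of measure greater than $\d^2/8$. By \eqref{cross}, the angle between their normals is at most $cw\d^{-2}$. Hence $S\cap\supp\mu\subset S_i^*$, where $S_i^*$ has the same middle plane as $S_i$ and the half-width $w^*=c'w\d^{-2}$. Let $B$ be the union of the sets $S_i^*\cap S_j^*$ over all pairs whose normals make an angle at least $w^*\d^{-3}$. By \eqref{cross}, $|\mu|(B)\le cJ^2\d^3\le c\d$. If $x\in\supp\mu\setminus B$, then the normals of any two heavy slabs containing $x$ make an angle at most $w^*\d^{-3}+cw\d^{-2}\le c\d^{-6}R^{-1}$.
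\end{proof}

\section{Norms of flat jumps}

For $\o\in S^{n-1}$ and real $s\le a\le b$, set
$$
\tau_s^\o(\xi)=\f\big(2^{-s}(\xi-(\xi\cdot\o)\o)\big),\qquad v^\o(a,b,s)=\psi_{a,b}\tau_s^\o.
$$
The function $\tau_s^\o$ is the Fourier transform of a measure on the hyperplane $\o^\perp$, and $\|\tau_s^\o\|_\M\le c$. The substitution $\xi\mapsto2^{-t}\xi$ transforms $v^\o(a,b,s)$ into $v^\o(a+t,b+t,s+t)$. For a scale invariant admissible $N$, denote
$$
[N]=N^0+\sup\{N(v^\o(a,b,s)):\o\in S^{n-1},\ s\le a\le b\}.
$$

Given a critical seminorm $\|\cdot\|_X$, we define seminorms on $\D$ by
\begin{equation}\label{Nj}
N(|\xi|\widehat f)=\|f\|_X,\qquad N_j(u)=N(u\,\xi_j/|\xi|)\quad(j=1,\dots,n).
\end{equation}
They are admissible and scale invariant. The first lemma does not use \eqref{hilb}.

\begin{lem}\label{Flat}
If a critical seminorm satisfies \eqref{cubes}, then $N^0\le cA$ and $[N_j]\le cA$ for $j=1,\dots,n$.
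\end{lem}

\begin{proof}
Fix $\o$. In this proof we use orthonormal coordinates $\xi=(\xi',\xi_n)$ with $\xi_n=\xi\cdot\o$. Then $N_j(u)=N(u\,(\xi\cdot\eta)/|\xi|)$ for some unit vector $\eta$. For $Q=[0,1]^n$ we have
$$
\widehat{\chi_Q}(\xi)=\prod_{l=1}^n\frac{1-e^{-2\pi i\xi_l}}{2\pi i\xi_l}.
$$
By \eqref{cubes} and \eqref{module},
\begin{equation}\label{test}
N(m|\xi|\widehat{\chi_Q})\le A\|m\|_\M\quad(m\in\D).
\end{equation}
Since $\widehat{\chi_Q}$ has no zeros in the ball $|\xi|<1$, it follows that $N(\psi_{-6,-2})$ and $N_j(\psi_{-6,-2})$ are at most $cA$. Thus $N^0+N_j^0\le cA$.

It remains to estimate $N_j(v)$ for $v=v^\o(a,b,s)$. By scale invariance we may take $s=-3$, and by \eqref{annulus} we may assume that $a\ge0$. Let $1\le\la\le2$. The function $v(\xi/\la)$ is supported where $|\xi'|\le1/2$. There the reciprocal of the product of the first $n-1$ factors of $\widehat{\chi_Q}$ coincides with a fixed function $w\in C_c^\infty(\R^{n-1})$. Apply \eqref{test} to $m=v(\xi/\la)w(\xi')$ and replace $\xi$ by $\la\xi$. We get
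$$
N\big(v\,|\xi|\xi_n^{-1}(1-e^{-2\pi i\la\xi_n})\big)\le cA.
$$
Averaging with respect to $\rho(\la)d\la$ gives
\begin{equation}\label{face}
N\big(v\,|\xi|\xi_n^{-1}(1-\widehat\rho(\xi_n))\big)\le cA.
\end{equation}

Now let $g$ be one of the two functions
$$
\frac{|\xi|}{\xi_n}\widehat\rho(\xi_n),\qquad\frac{\xi\cdot\eta}{|\xi|}-(\o\cdot\eta)\frac{|\xi|}{\xi_n}.
$$
The first decreases rapidly in $\xi_n$. The second is homogeneous of degree zero and vanishes for $\xi'=0$. Also, $|\xi_n|\ge|\xi|/2$ on $\supp v$. Hence, for $k\ge0$, in the variables $(\xi',2^{-k}\xi_n)$ the function $\psi_kvg$ is supported in a fixed ball and all its derivatives are $O(2^{-k})$. Therefore $\|\psi_kvg\|_\M\le c2^{-k}$, and $N(vg)\le cA$ by \eqref{annulus}. Together with \eqref{face}, these two estimates give $N_j(v)\le cA$.
\end{proof}

The next lemma shows that for a $\t$-Hilbertian seminorm the finiteness of $[N]$ implies a quantitative stability of flat jumps.

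\begin{lem}\label{Stable}
Let $N$ be a scale invariant $\t$-Hilbertian seminorm with $[N]\le1$. Let $s\le a\le b$, $0\le t\le1$, and $l=1+a-s$. Then
\begin{equation}\label{short}
N(v^\o(a,a+t,s))\le cl^{-\t/2}
\end{equation}
and
\begin{equation}\label{width}
N\big(v^\o(a,b,s)-v^\o(a,b,s-t)\big)\le cl^{-\gamma},\quad\text{where }\gamma=\t^2/8.
\end{equation}
\end{lem}

\begin{proof}
We omit $\o$, and we may assume that $l\ge4$. Let $J=\lfloor l-3\rfloor$ and
$$
m_j=v(a-j,a+t-j,s-j),\quad1\le j\le J.
$$
The supports of these functions have bounded overlap, and $u=v(s,a+1,s)$ equals $1$ on all of them. By \eqref{column}, $N(m_j)=N(m_ju)\le cJ^{-\t/2}$ for some $j$. Since $m_j$ is a dilate of $v(a,a+t,s)$, this proves \eqref{short}.

To prove \eqref{width}, set $m_j=\tau_{s-j}-\tau_{s-j-t}$ for $j\ge0$. These supports also have bounded overlap, and $m_jv(a,b,s)=m_j\psi_{a,b}$ for $j\ge1$. By scale invariance and \eqref{column}, for any positive integer $J$ there is $j\in\{1,\dots,J\}$ such that
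$$
N(m_0\psi_{a+j,b+j})=N(m_j\psi_{a,b})\le cJ^{-\t/2}.
$$
We have $\psi_{a,b}=\psi_{a+j,b+j}+\psi_{a,a+j}-\psi_{b,b+j}$. Each of the last two terms is a sum of $j$ functions $\psi_{a',a'+1}$ with $a'\ge a$. Applying \eqref{short} to them, we obtain
$$
N(m_0\psi_{a,b})\le cJ^{-\t/2}+cJl^{-\t/2}.
$$
The choice $J=\lceil l^{\t/4}\rceil$ gives \eqref{width}.
\end{proof}

\section{Embeddings of the Sobolev space $W_1^1(\R^n)$}

We first approximate a regular measure by flat pieces. By an {\it interval} we mean here a set of consecutive integers.

\begin{prop}\label{Dec}
Let $0<\t<1$. There are positive integers $L$ and $k_0$, depending only on $n$ and $\t$, such that $s_k=L\lfloor\log_2k\rfloor\le k/2$ for $k\ge k_0$ and the following holds.

Let $\mu$ be regular and $K\ge k_0$. To each $x\in\supp\mu$ one can assign, in a measurable way, a family of disjoint intervals $I\subset[k_0,K]$ and directions $\o_I$ taken from a fixed finite set, so that {\rm(a)} and {\rm(b)} are satisfied.

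{\rm(a)} Set $t_{k,x}=\tau_{s_k}^{\o_I}$ if $k$ lies in an interval $I$ assigned to $x$, and $t_{k,x}=0$ otherwise. Then for any scale invariant $\t$-Hilbertian $N$
$$
N\left(\int e_x\psi_k(1-t_{k,x})\,d\mu(x)\right)\le cN^0k^{-2}\quad(k_0\le k\le K).
$$

{\rm(b)} Let $Y_a$ be the set of all $x$ to which an interval beginning at $a$ is assigned. For $a>k_0$ there is a Borel set $Y_a'\subset Y_a$ such that $|\mu|(Y_a\setminus Y_a')\le ca^{-2}$ and
\begin{equation}\label{light}
M(x,\xi)\le ca^{-4/\t}\quad(x\in Y_a',\ |\xi|\ge2^{a-2}).
\end{equation}
The set $Y_a'$ is empty unless $a$ is a power of $2$.
\end{prop}

\begin{proof}
Set $\d_k=2^{-4\lfloor\log_2k\rfloor/\t}\asymp k^{-4/\t}$. Let $B_k$ be the set given by Lemma \ref{Slabs} for $R=2^k$ and $\d=\d_{k+1}$. We say that $k$ is {\it active} for $x$ if $x\notin B_k$ and $M(x,2^k\o_k)>\d_k$ for some unit vector $\o_k$. We assign to $x$ the maximal intervals of active integers in $[k_0,K]$.

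Let $I=[a,b]$ be one of them. If $a\le k<b$, then by \eqref{doubling} both $M(x,2^k\o_k)$ and $M(x,2^k\o_{k+1})$ exceed $\d_{k+1}$. Thus $\angle(\o_k,\o_{k+1})\le ck^{24/\t}2^{-k}$. Summing these estimates, we get
$$
\angle(\o_k,\o_b)\le ck^{24/\t}2^{-k}\quad(k\in I).
$$
Fix a finite $2^{-K}$-net on the sphere, and let $\o$ be its point nearest to $\o_b$. Suppose that $k\in I$, $\xi\in\supp\psi_k$, and $M(x,\xi)>4\d_k$. Then $M(x,2^k\xi/|\xi|)>\d_k$ by \eqref{doubling}. Applying Lemma \ref{Slabs} once more, we get $\angle(\xi,\o)\le ck^{24/\t}2^{-k}$. Hence the distance from $\xi$ to the line $\R\o$ is at most $c_1k^{24/\t}$, where $c_1$ depends only on $n$ and $\t$.

Choose $L$ so that $c_1k^{24/\t}\le2^{s_k}$ for all $k\ge2$, and then choose $k_0\ge2$ so that $s_k\le k/2$ for $k\ge k_0$. We have shown that the net contains a point $\o$ such that
\begin{equation}\label{star}
\tau_{s_k}^\o(\xi)=1\quad\text{whenever}\quad k\in I,\ \xi\in\supp\psi_k,\ M(x,\xi)>4\d_k.
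\end{equation}
Let $\o_I$ be the first such point. For fixed $I$ and $\o$, condition \eqref{star} defines a closed set of points $x$, so this choice is measurable.

We prove (a). By \eqref{annulus}, the integral over $B_k$ contributes at most $cN^0\d_k$. Let $r_k$ be the integral over $\supp\mu\setminus B_k$, and write $g_x=\psi_k(1-t_{k,x})$. For $x\in\supp\mu\setminus B_k$,
\begin{equation}\label{off}
g_x(\xi)\ne0\quad\text{implies}\quad M(x,\xi)\le4\d_k.
\end{equation}
This follows from \eqref{star} if $k$ is active for $x$, and from \eqref{doubling} otherwise. Fix $\xi$, and let $Y$ be the set of those $x\in\supp\mu\setminus B_k$ for which $g_x(\la\xi)\ne0$ for some $\la\in[1,2]$. By \eqref{off} and \eqref{doubling}, $M(x,\xi)\le16\d_k$ on $Y$. The functions $\la\mapsto g_x(\la\xi)$ are bounded in $C^2[1,2]$ uniformly in $x$, $k$, and $\xi$. Expanding the square and integrating twice by parts in $\la$, we obtain
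$$
\int|r_k(\la\xi)|^2\rho(\la)\,d\la\le c\int_Y\int_Y\frac{d|\mu|(y)\,d|\mu|(x)}{(1+|(x-y)\cdot\xi|)^2}\le c\d_k.
$$
Since $\|r_k\|_\M\le c$, inequality \eqref{ray} gives $N(r_k)\le cN^0\d_k^{\t/2}\le cN^0k^{-2}$.

To prove (b), take $Y_a'=Y_a\setminus B_{a-1}$. Let $x\in Y_a'$. Since $a-1$ is not active, $M(x,2^{a-1}\o)\le\d_{a-1}$ for all $\o$, and \eqref{light} follows from \eqref{doubling}. Since $a$ is active, we also have
$$
\d_a<M(x,2^a\o_a)\le M(x,2^{a-1}\o_a)\le\d_{a-1}.
$$
This is possible only if $a$ is a power of $2$.
\end{proof}

\begin{prop}\label{Core}
Let $N$ be a scale invariant $\t$-Hilbertian seminorm. Then for any regular measure $\mu$ and any $K\ge k_0$
$$
N\Big(\sum_{k=k_0}^K\psi_k\widehat\mu\Big)\le c[N].
$$
\end{prop}

\begin{proof}
We may assume that $[N]=1$. Apply Proposition \ref{Dec}. If $x\in Y_a$, let $I=[a,b]$ be the corresponding interval, let $\o=\o_I$, and set
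$$
V_{a,x}=\sum_{k=a}^b\psi_k\tau_{s_k}^\o.
$$
By (a), it is enough to prove that
\begin{equation}\label{goal}
\sum_{a=k_0}^KN\left(\int_{Y_a}e_xV_{a,x}\,d\mu(x)\right)\le c.
\end{equation}

We first show that
\begin{equation}\label{almost}
N(V_{a,x})\le c,\qquad N\big(V_{a,x}(\la\,\cdot)-V_{a,x}\big)\le ca^{-\gamma}\quad(1\le\la\le2).
\end{equation}
Omitting $\o$, we have
$$
V_{a,x}=v(a-1,b,s_a)+\sum_{a<2^i\le b}\big[v(2^i-1,b,Li)-v(2^i-1,b,Li-L)\big].
$$
By \eqref{width}, the seminorm of the last sum is at most $c\sum_{2^i>a}2^{-i\gamma}\le ca^{-\gamma}$. The same is true of its dilates. The first term has seminorm at most $1$, and for $\la=2^t$ its dilate equals
$$
v(a-1,b,s_a-t)+v(a-1-t,a-1,s_a-t)-v(b-t,b,s_a-t).
$$
By \eqref{width} and \eqref{short}, this differs from $v(a-1,b,s_a)$ by a function of seminorm at most $ca^{-\gamma}$. Thus \eqref{almost} holds.

By \eqref{almost} and (b), the set $Y_{k_0}$ and the sets $Y_a\setminus Y_a'$ together contribute at most a constant to \eqref{goal}. It remains to consider
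$$
W_a=\int_{Y_a'}e_xV_{a,x}\,d\mu(x),
$$
where $a>k_0$ is a power of $2$. Set $\kappa(\xi)=1-\f(2^{2-a}\xi)$. Then $\kappa=1$ on $\supp V_{a,x}$, and $\kappa(\xi)=0$ for $|\xi|\le2^{a-2}$. Scale invariance and \eqref{almost} give
\begin{equation}\label{avg}
\begin{aligned}
N(W_a)&=\int N(W_a(\la\,\cdot))\rho(\la)\,d\la\\
&\le ca^{-\gamma}+\int N\left(\int_{Y_a'}e_{\la x}\kappa V_{a,x}\,d\mu(x)\right)\rho(\la)\,d\la.
\end{aligned}
\end{equation}
We apply Lemma \ref{Trans} with $Y=(Y_a',|\mu|)$, $Z=([1,2],\rho\,d\la)$, $u_x=V_{a,x}$, and
$$
m_{\la,x}=\frac{d\mu}{d|\mu|}(x)\,e_{\la x}\kappa.
$$
For a fixed $\xi$, let $S$ be the operator with the kernel $m_{\la,x}(\xi)$. The kernel of $S^*S$ has the modulus
$$
\kappa(\xi)^2|\widehat\rho((x-y)\cdot\xi)|\le c\,\kappa(\xi)^2(1+|(x-y)\cdot\xi|)^{-2}.
$$
By Schur's test and \eqref{light}, $\|S\|^2\le ca^{-4/\t}$. Therefore the last integral in \eqref{avg} is at most $ca^{-2}$, and $N(W_a)\le ca^{-\gamma}$. Summing over the powers of $2$, we obtain \eqref{goal}.
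\end{proof}

\begin{proof}[Proof of Theorem \ref{Cubes}]
Since $\|\nabla P_{a,b}\chi_Q\|_1\le c$, inequality \eqref{main} implies \eqref{cubes}. Let $N$ and $N_j$ be defined by \eqref{Nj}, and set $A_1=N^0+\sum_j[N_j]$. By Lemma \ref{Flat}, the converse will follow from the inequality
\begin{equation}\label{flatmain}
\|f\|_X\le cA_1\|\nabla f\|_1\quad(f\in\So).
\end{equation}

Let $G$ be a finite union of cubes which has diameter at most $1$ and satisfies \eqref{upper}. Up to a constant factor, the measures $\mu_j=D_j\chi_G$ are regular, and
$$
|\xi|\widehat{\chi_G}=\frac1{2\pi i}\sum_{j=1}^n\frac{\xi_j}{|\xi|}\widehat{\mu_j}.
$$
Applying Proposition \ref{Core} to each $N_j$, we get $\|P_{k_0-1,K}\chi_G\|_X\le cA_1$ for all $K\ge k_0$. For $k<k_0$, \eqref{annulus} gives $\|P_k\chi_G\|_X\le c2^kA_1$. Hence $\|\chi_G\|_X\le cA_1$. By a dyadic dilation, the sets in Lemma \ref{Atoms} satisfy
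$$
\|\chi_{G_i}\|_X\le cA_1l_i^{n-1}.
$$

Now let $f\in\So$, and choose $a,b$ so that $f=P_{a,b}f$. If $g=\sum c_i\chi_{G_i}$ is one of the sums in Lemma \ref{Atoms}, then by \eqref{module}
$$
\|f\|_X\le\|P_{a,b}g\|_X+N(|\xi|\psi_{a,b})\|f-g\|_1.
$$
The first term is at most $cA_1\|\nabla f\|_1$, and the second can be made arbitrarily small. This proves \eqref{flatmain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Mult}]
If $f$ is a Schwartz function or $f=\chi_Q$, then $m(D)P_{-b,b}f\to m(D)f$ in the sense of distributions as $b\to\infty$. This gives the necessity, and it reduces the sufficiency to $f\in\So$.

Suppose that $\|m(D)\chi_Q\|_q\le A$ for all unit cubes. If $f\in\So$ and $\supp\widehat f\subset\{|\xi|\le1/2\}$, then $\|m(D)f\|_q\le A\|\widehat f/\widehat{\chi_Q}\|_\M$. By the homogeneity of $m$, the seminorm $\|f\|_X=\|m(D)f\|_q$ is therefore finite and continuous on all of $\So$, and it is critical. Since $\|\chi_Q\|_X\le cA$, Theorem \ref{Cubes} applies.
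\end{proof}

\section{Rotation invariant norms}

\begin{proof}[Proof of Theorem \ref{Balls}]
The necessity follows as in Theorem \ref{Cubes}. To prove the sufficiency, fix $p$ with $1<p<\min(n',(2n+2)/(n+3))$, and define $q\in(1,p)$ by $1/q=1-\t+\t/p$. By Theorem \ref{Kol}, it is enough to show that
\begin{equation}\label{besov}
\|P_kf\|_X\le cA2^{k(1-n/q')}\|P_kf\|_{L^{q,1}}.
\end{equation}
The seminorm $f\mapsto\|2^{k(n-1)}f(2^k\,\cdot)\|_X$ satisfies the same assumptions with the same constants. Thus we may take $k=0$.

Set $N(\widehat f)=\|f\|_X$. The Fourier transform of the characteristic function of a ball of radius $1/64$ has no zeros for $|\xi|\le8$. Hence $N(\psi_{-3,2})\le cA$ by \eqref{module}. Let $g$ be bounded and compactly supported, and let $u=\psi_{-2,1}\widehat g$. For any rotation $O$,
$$
N(u)=N(u(O\,\cdot)\psi_{-3,2}).
$$
Apply Lemma \ref{Trans}, where $Y$ is one point and $Z=SO(n)$ with the Haar measure. Using also the Stein--Tomas restriction theorem \cite[Ch. IX]{St}, we obtain
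$$
N(u)\le cA\|g\|_1^{1-\t}\sup_{1/4\le r\le4}\|\widehat g(r\,\cdot)\|_{L^2(S^{n-1})}^\t\le cA\|g\|_1^{1-\t}\|g\|_p^\t.
$$
Let $G_i=\{2^i<|P_0f|\le2^{i+1}\}$ and $g_i=\chi_{G_i}P_0f$. The series $\sum g_i$ converges to $P_0f$ in $L^1$, and $P_{-2,1}P_0=P_0$. Therefore, by \eqref{module} and the last estimate,
$$
\|P_0f\|_X\le\sum_{i\in\Z}\|P_{-2,1}g_i\|_X\le cA\sum_{i\in\Z}2^i|G_i|^{1/q}\le cA\|P_0f\|_{L^{q,1}}.\qedhere
$$
\end{proof}

\begin{rem}
By \eqref{besov}, every inequality \eqref{main} with a rotation invariant $\t$-Hilbertian seminorm is a consequence of Theorem \ref{Kol}. For example, take any $r_k\in[2^k,2^{k+1}]$ and
$$
\|f\|_X^2=\sum_{k\in\Z}r_k^2\|\widehat f(r_k\,\cdot)\|^2_{L^2(S^{n-1})}.
$$
The condition on balls follows from the decay of $\widehat{\chi_B}$, and we obtain
$$
\sum_{k\in\Z}r_k\|\widehat f(r_k\,\cdot)\|_{L^2(S^{n-1})}\le c\|\nabla f\|_1.
$$
This contains the Oberlin type estimate \cite[Theorem 1.5]{K18}, and it is valid also for $n=2$.
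\end{rem}

\section{Weighted estimates of Fourier transforms}

In this section constants may also depend on $q$ and $\nu$. For $1\le q<\infty$, the left-hand side of \eqref{fourier} is a critical seminorm. The seminorm which corresponds to it by \eqref{Nj} is
$$
N^{(q)}(u)=\left(\int_{S^{n-1}}\int_0^\infty|u(r\eta)|^q\,\frac{dr}r\,d\nu(\eta)\right)^{1/q}.
$$
If \eqref{fourier} holds on $\So$, then it holds on $W_1^1$. Indeed, we may apply it to $P_{-b,b}f$ with $f\in C_c^\infty$ and use Fatou's lemma, first as $b\to\infty$ and then for an approximating sequence in $W_1^1$.

\begin{proof}[Proof of Theorem \ref{Fourier}]
Let $N=N^{(q)}$. Then $N^0<\infty$ and $\max_jN_j\le N\le\sum_jN_j$. By Lemma \ref{Flat} and \eqref{flatmain}, inequality \eqref{fourier} holds if and only if $[N]<\infty$.

Let $\alpha=\angle(\o,\eta)$ and $0\le a\le b$. The function $r\mapsto v^\o(a,b,0)(r\eta)$ is bounded by $1$ and vanishes unless $1\le r\le2/\sin\alpha$. If $a=0$, then it equals $1$ for $2\le r\le\min(2^b,1/\sin\alpha)$. Thus $[N]<\infty$ if and only if
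$$
\sup_\o\int_{S^{n-1}}\log\frac1{\sin\angle(\o,\eta)}\,d\nu(\eta)<\infty.
$$
Since $2\sin\angle(\o,\eta)=|\o-\eta||\o+\eta|$, this is equivalent to the boundedness of $U^\nu$.
\end{proof}

A Borel subset of the sphere has logarithmic capacity zero if it carries no nonzero measure $\nu$ with bounded $U^\nu$. We therefore have the following corollary.

\begin{cor}
Let $f\in W_1^1(\R^n)$ and $1<q<\infty$. Then
$$
\int_0^\infty|\widehat f(r\eta)|^qr^{q-1}\,dr<\infty
$$
for all $\eta\in S^{n-1}$ outside a set of logarithmic capacity zero.
\end{cor}

We turn to the case $q=1$, that is, to the inequality
\begin{equation}\label{hardy}
\int_{S^{n-1}}\int_0^\infty|\widehat f(r\eta)|\,dr\,d\nu(\eta)\le c\|\nabla f\|_1.
\end{equation}
For the surface measure this is Theorem \ref{BPW}. Set
$$
h(t)=\sup_\o\nu\{\eta:|\eta-\o|\le t\}.
$$

\begin{teo}\label{Dini}
If $\int_0^1h(t)\,dt/t<\infty$, then \eqref{hardy} holds for all $f\in W_1^1(\R^n)$. Conversely, \eqref{hardy} implies that $U^\nu$ is bounded.
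\end{teo}

\begin{proof}
The second statement is proved as above, since Lemma \ref{Flat} does not use \eqref{hilb}. To prove the first, let $\mu$ be regular, and apply Proposition \ref{Dec} with $\t=1/2$. On functions supported in $\supp\psi_k$ we have $N^{(1)}\le cN^{(2)}$. Further, if $\psi_k\tau_{s_k}^\o$ does not vanish at $r\eta$, then $\eta$ is within distance $2^{s_k-k+3}\le2^{3-k/2}$ of $\o$ or of $-\o$. Using (a) for $N^{(2)}$, we get
$$
N^{(1)}(\psi_k\widehat\mu)\le ck^{-2}+ch(2^{3-k/2})\quad(k\ge k_0).
$$
The right-hand side is summable in $k$. This estimate replaces Proposition \ref{Core}, and the rest of the proof of \eqref{flatmain} is unchanged.
\end{proof}

The next result shows that Theorem \ref{Fourier} fails for $q=1$ and that \eqref{hilb} cannot be omitted in Theorem \ref{Cubes}.

\begin{teo}\label{Counter}
There is an absolutely continuous measure $\nu$ on $S^1$ such that $U^\nu$ is bounded and the left-hand side of \eqref{hardy} is bounded on the characteristic functions of unit squares, but \eqref{hardy} fails on $W_1^1(\R^2)$.
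\end{teo}

\begin{proof}
Let $G$ be a polygon with pairwise nonparallel sides $\Gamma_j$, having lengths $l_j$ and outer normals $\o_j$. By the divergence theorem,
$$
\widehat{\chi_G}(r\eta)=\frac i{2\pi r}\sum_j(\eta\cdot\o_j)\int_{\Gamma_j}e^{-2\pi irx\cdot\eta}\,ds(x).
$$
Let $K\to\infty$. If $|\eta-\o_j|\le e^{-K}$ and $1\le r\le e^{K/2}$, then the integral over $\Gamma_j$ has modulus $l_j(1+o(1))$, and the other integrals are $O(1/r)$. Let $\nu_{G,K}$ be $K^{-1}$ times the sum of the uniform probability measures on the arcs $|\eta-\o_j|\le e^{-K}$. For large $K$ we obtain
\begin{equation}\label{gain}
\int_{S^1}\int_1^{e^{K/2}}|\widehat{\chi_G}(r\eta)|\,dr\,d\nu_{G,K}(\eta)\ge\frac1{20}\sum_jl_j.
\end{equation}
The potential of $\nu_{G,K}$ is at most $2$ for large $K$, and it tends to zero uniformly outside any neighborhood of the normals. The mass of $\nu_{G,K}$ also tends to zero.

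We construct polygons $G_1\subset G_2\subset\cdots$ with pairwise nonparallel sides, and disjoint closed sets $Z_i\subset S^1$. Let $G_1$ be a triangle of perimeter $1$. Suppose that $G_i$ is given and that its normals lie outside $Z_1\cup\dots\cup Z_{i-1}$. Choose $\e_i\le2^{-i-2}$ so small that the closed arcs of angular radius $2\e_i$ about these normals miss $Z_1\cup\dots\cup Z_{i-1}$ and, together with their antipodes, are pairwise disjoint. We also require $4\e_i$ to be less than all angles of the complement of $G_i$. Let $Z_i$ be the union of the closed arcs of angular radius $\e_i$ about the normals. Choose $K_i\ge K_{i-1}+1$ (with $K_0=0$) so that $\nu_i=\nu_{G_i,K_i}$ satisfies \eqref{gain} and
$$
\nu_i(S^1)\le2^{-i},\qquad U^{\nu_i}\le2\chi_{Z_i}+2^{-i}.
$$

Now divide the sides of $G_i$ into short segments, and attach to each segment, from the outside, a triangle with base angles in $(\e_i,2\e_i)$. We take all these angles to be different. If the segments are short enough, we obtain a polygon $G_{i+1}$ with $|G_{i+1}\setminus G_i|\le e^{-K_i}$. Its sides are pairwise nonparallel, and its normals lie outside $Z_1\cup\dots\cup Z_i$. The perimeter is multiplied by a factor between $1$ and $1/\cos2\e_i$.

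Set $\nu=\sum\nu_i$ and $G=\bigcup G_i$. Then $U^\nu\le3$, and $G$ has finite measure and finite perimeter. Since $|\widehat{\chi_G}-\widehat{\chi_{G_i}}|\le2e^{-K_i}$, it follows from \eqref{gain} that
$$
\int_{S^1}\int_0^\infty|\widehat{\chi_G}(r\eta)|\,dr\,d\nu_i(\eta)\ge\frac1{20}-2e^{-K_i/2}.
$$
Thus the left-hand side of \eqref{hardy} is infinite for $f=\chi_G$. By mollification and Fatou's lemma, \eqref{hardy} fails on $W_1^1$. On the other hand, for a unit square $Q$ with perpendicular normals $\o,\o'$, the explicit formula for $\widehat{\chi_Q}$ gives
$$
\int_0^\infty|\widehat{\chi_Q}(r\eta)|\,dr\le c\log\frac2{|\eta\cdot\o||\eta\cdot\o'|}.
$$
The integral of the right-hand side with respect to $\nu$ is bounded, because $U^\nu$ is bounded.
\end{proof}

\begin{rem}
Dilation invariance cannot be omitted in Theorem \ref{Cubes} either, even for Hilbert seminorms and even if cubes of all sizes are tested. Let $n=2$, $R_k=2^{2^k}$, $\zeta_k=(R_{k-1},R_k)$, and
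$$
\|f\|_X^2=\sum_{k\ge2}|\zeta_k|^2|\widehat f(\zeta_k)|^2.
$$
For any line through the origin, all but at most one of the points $\zeta_k$ are at distance at least $cR_{k-1}$ from it. Hence for any square $Q$ of side $l$
$$
\|\chi_Q\|_X^2\le cl^2\Big(1+\sum_k\min\big(lR_k,1,(lR_{k-1})^{-1}\big)^2\Big)\le cl^2.
$$
Now let $g$ be the trigonometric polynomial obtained by termwise integration of
$$
\prod_{k=2}^K(1+\cos2\pi\zeta_k\cdot x)-1
$$
with respect to $x_2$. Since $\sum3^kR_{k-1}/R_k<\infty$, the functions $g$ and $D_1g$ are bounded uniformly in $K$. The mean of $|D_2g|$ over a period is at most $2$. Let $f=\phi g$, where $\widehat\phi(\xi)=\f(4\xi)$. Then $f\in\So$ and $\|\nabla f\|_1\le c$, while $\|f\|_X^2\ge c'K$.
\end{rem}

\end{document}
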